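\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Drensky's theorem]
{A short proof of Drensky's theorem\\
on infinitely based varieties of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that Drensky's variety of Lie algebras,
over any field of characteristic $p>0$, is locally finite and has no finite basis of identities.
All computations take place in one Lie algebra of rank $p+3$ over a graded commutative ring.
\end{abstract}

\maketitle

Lie products are written without brackets and are read from the left. Thus $xyz$ means $(xy)z$,
and $xy^m$ is the result of multiplying $x$ by $y$ on the right $m$ times.
A variety is locally finite if its finitely generated algebras are finite dimensional,
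and infinitely based if no finite set of identities defines it.

Infinitely based varieties of Lie algebras were found by M.\,R.~Vaughan-Lee \cite{VL} in characteristic 2
and by V.\,S.~Drensky \cite{D1} in every positive characteristic.
Yu.\,A.~Bahturin asked whether such a variety can be locally finite.
A positive answer was given by I.\,B.~Volichenko in characteristic 2, and by Drensky \cite{D2} in general;
see \cite{D2} and the survey \cite[\S 8]{D3} for the history. Drensky's result is the following.

\begin{theorem}[\cite{D2}]\label{main}
Over any field $K$ of characteristic $p>0$, the identities
\begin{gather}
(x_1x_2)(x_3x_4)\cdots(x_{2p-1}x_{2p})x_{2p+1}=0,\label{central}\\
((x_1x_2)(x_3x_4))((x_5x_6)(x_7x_8))=0,\label{solvable}\\
x_1x_2^{p^2+2}=0,\label{engel}\\
w_k=(x_1x_2\cdots x_{k+2})(x_1x_2)^{p-1}=0,\quad k=1,2,\ldots,\label{series}
\end{gather}
define a locally finite and infinitely based variety of Lie algebras.
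Moreover, no identity $w_n=0$ follows from the other identities in this list.
\end{theorem}

The only earlier proof known to us is that of \cite{D2}.
It builds an algebra for each $n$, with a basis indexed by subsets of $\{1,\ldots,2n-1\}$ and two further parameters,
and checks \eqref{engel} by expanding the product and separating cases.
It refers to the arguments of \cite{D1} for the Lie algebra axioms and for \eqref{central}, \eqref{solvable} and \eqref{series},
and to a theorem of K.\,W.~Gruenberg \cite{G} for local finiteness.

Our algebra is modelled on those of \cite{D2}. The elements $h$ and $e_0$ below play the roles of Drensky's two families of derivations,
and the idea of obtaining \eqref{engel} from a nilpotent parameter with nonzero $p$-th power is also his.
The simplification comes from working over a commutative ring and factoring out central elements only at the very end.
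Then the Jacobi identity takes one line, and \eqref{engel} is Fermat's little theorem applied to a triangular matrix.
The independence is read off from one formula, which puts the values of different $w_k$ in different degrees.

The proof has four steps and uses no results from the papers cited above.

\medskip

1. Consider the commutative algebra
\[
R=K[t_1,t_2,\ldots]/(t_i^pt_j^p\mid 1\leq i\leq j)=R_0\oplus R_1\oplus R_2\oplus\cdots,
\]
graded by total degree, and put $R_+=R_1\oplus R_2\oplus\cdots$.
The map $\rho\mapsto\rho^p$ is additive and kills every monomial of degree at least 2. Hence
\begin{equation}\label{frobenius}
\rho^p\in R_p\quad\text{and}\quad\rho^{2p}=0\qquad\text{for all }\rho\in R_+.
\end{equation}

Let $G$ be the free $R$-module with basis $h,a,e_0,e_1,\ldots,e_p$, with the alternating $R$-bilinear multiplication
\[
ah=a,\qquad e_ih=ie_i,\qquad e_ia=e_{i+1},\qquad e_ie_j=0,
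\]
where $e_{p+1}=0$. Since
\[
e_iah-e_iha=(i+1)e_{i+1}-ie_{i+1}=e_i(ah),
\]
the $e_i$ span a module over the Lie algebra $Rh\oplus Ra$.
So $G$ is a Lie algebra, namely the corresponding split extension.

Put $E_i=\sum_{j\geq i}Re_j$ and $N=Ra\oplus E_1$. The multiplication table shows that the $E_i$ are abelian ideals and that
\begin{equation}\label{filtration}
GG\subseteq N,\qquad NN\subseteq E_2,\qquad E_iN\subseteq E_{i+1},\qquad E_pG=0,
\end{equation}
where the last equality uses $e_ph=pe_p=0$.
Thus a product of $p$ elements of $N$ lies in the central ideal $E_p$, and a product of two lies in the abelian ideal $E_2$.
This proves \eqref{central} and \eqref{solvable} for $G$.

We shall use the $K$-subspace
\[
L=R_1h\oplus Ke_0\oplus N.
\]
It contains $GG$, so it is a Lie algebra over $K$, and it satisfies \eqref{central} and \eqref{solvable}.

\medskip

2. We check \eqref{engel} in $L$. Let $u\in L$, and let $\alpha\in R_1$ be the coefficient of $h$ in $u$. Then
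\[
au\in\alpha a+E_1,\qquad e_iu\in i\alpha e_i+E_{i+1}.
\]
So right multiplication by $u$ acts on the free $R$-module $N/E_p$, in the basis $a,e_1,\ldots,e_{p-1}$,
by a triangular $p\times p$ matrix $T$ with diagonal entries $\alpha$ and $i\alpha$, $1\leq i\leq p-1$.
By Fermat's little theorem the matrix $T^{p-1}-\alpha^{p-1}I$ is strictly triangular.
Its $p$-th power is therefore zero, that is,
\[
T^{p(p-1)}=\alpha^{p(p-1)}I.
\]
As $\alpha^{2p}=0$, this gives $T^{p(p-1)}=0$ for $p\geq3$, and $T^4=\alpha^4I=0$ for $p=2$.
In both cases $T^{p^2}=0$. For $v\in L$ we have $vu\in N$, so $vu^{p^2+1}\in E_p$ and $vu^{p^2+2}=0$.

\medskip

3. To prove local finiteness, let $H$ be any Lie algebra which satisfies \eqref{central} and \eqref{engel}
and is generated by $y_1,\ldots,y_r$. Put $H'=HH$ and $H''=H'H'$.
Right multiplications commute on $H'/H''$. So, by \eqref{engel}, this space is spanned by the images of the finitely many elements
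\[
y_iy_jy_1^{m_1}\cdots y_r^{m_r},\qquad 0\leq m_1,\ldots,m_r<p^2+2.
\]
The products of $s$ such elements span the $s$-th factor of the lower central series of $H'$,
and $H'$ is nilpotent by \eqref{central}. Hence $H'$ is finite dimensional. So is $H$, because $\dim H/H'\leq r$.

\medskip

4. We now evaluate $w_k$ at arbitrary $u_1,\ldots,u_{k+2}\in L$. Put $c=u_1u_2$.
Then $c\in\beta a+E_1$, where $\beta\in R_+$ because the coefficients of $h$ in $u_1$ and $u_2$ lie in $R_1$.
Every $u\in L$ belongs to $\alpha h+\gamma e_0+N$ for some $\alpha\in R_1$ and $\gamma\in K$.
The multiplication table and the inclusion $NN\subseteq E_2$ give
\[
cu\equiv\alpha c-\gamma\beta e_1,\qquad e_1u\equiv\alpha e_1\pmod{E_2}.
\]
Hence, modulo the ideal $E_2$, multiplication by $u$ sends $\lambda c+\mu\beta e_1$ to
$\alpha\lambda c+(\alpha\mu-\gamma\lambda)\beta e_1$ for all $\lambda,\mu\in R$. By induction on $k\geq1$,
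\[
cu_3\cdots u_{k+2}\in\lambda c+\mu\beta e_1+E_2\qquad\text{for some }\lambda\in R_k,\ \mu\in R_{k-1}.
\]
Multiply this by $c$ on the right $p-1$ times. We have $cc=0$ and $e_ic=\beta e_{i+1}$, so only the middle term survives.
Together with \eqref{frobenius} this yields
\begin{equation}\label{value}
w_k(u_1,\ldots,u_{k+2})=\mu\beta^pe_p\in R_{p+k-1}e_p.
\end{equation}

Some of these values are nonzero. Take $u_1=a$, $u_2=t_1h$, $u_3=e_0$, and $u_{j+2}=t_jh$ for $2\leq j\leq k$.
Then $c=t_1a$ and $cu_3\cdots u_{k+2}=-t_1t_2\cdots t_ke_1$, so
\begin{equation}\label{nonzero}
w_k(u_1,\ldots,u_{k+2})=-t_1^pt_2\cdots t_ke_p\neq0,
\end{equation}
since no $t_i^pt_j^p$ divides this monomial.

Every $K$-subspace of $E_p$ is a central ideal of $L$. For $n\geq1$ we can therefore form the Lie algebra
\[
L_n=L\Big/\bigoplus_{k\geq1,\ k\neq n}R_{p+k-1}e_p.
\]
It satisfies \eqref{central}--\eqref{engel} by Steps 1 and 2, and $w_k=0$ for all $k\neq n$ by \eqref{value}.
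By \eqref{nonzero} it does not satisfy $w_n=0$. Thus $w_n=0$ does not follow from the other identities.
If the variety had a finite basis, that basis would follow from finitely many of the identities \eqref{central}--\eqref{series},
and these would imply every $w_n=0$. This is impossible, and Theorem \ref{main} is proved.\qed

\medskip

The independence also gives \cite[Theorem 2 and Corollary 3]{D2}.
The deduction is essentially Drensky's, who credits the idea to A.\,Yu.~Ol'shanski\u{\i}.

\begin{corollary}[\cite{D2}]
Over $K$ there is a chain of locally finite varieties of Lie algebras which is ordered by inclusion like the real line.
Any two of its members have free algebras of different dimensions in some finite rank.
\end{corollary}

\begin{proof}
Let $q_1,q_2,\ldots$ be a list of all rational numbers. For real $\xi$, define ${\mathfrak V}_\xi$
by \eqref{central}--\eqref{engel} and the identities $w_k=0$ with $q_k>\xi$.
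This variety is locally finite by Step 3, and by Step 4 it contains $L_n$ exactly when $q_n\leq\xi$.
Hence ${\mathfrak V}_\xi\subsetneq{\mathfrak V}_\eta$ for $\xi<\eta$.
In some finite rank the free algebra of ${\mathfrak V}_\xi$ is then a proper quotient
of the finite dimensional free algebra of ${\mathfrak V}_\eta$.
\end{proof}

\begin{remark}
Theorem \ref{main} remains true if the exponent $p^2+2$ in \eqref{engel} is replaced by $3p+1$, which is smaller for every odd $p$.
Indeed, by the Cayley--Hamilton theorem the matrix of Step 2 satisfies
\[
(T-\alpha I)\prod_{i=1}^{p-1}(T-i\alpha I)=0.
\]
This relation is monic in $T$ and homogeneous of degree $p$ in $T$ and $\alpha$.
So $T^{3p-1}$ is a linear combination of the matrices $\alpha^{3p-1-i}T^i$, $0\leq i\leq p-1$,
and these vanish because $\alpha^{2p}=0$.
Thus $L$ satisfies $x_1x_2^{3p+1}=0$. The other steps do not depend on the value of the exponent.
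\end{remark}

\begin{thebibliography}{9}

\bibitem{D1}
V.\,S. Drensky, Identities in Lie algebras (Russian),
Algebra i Logika 13 (1974), No.~3, 265--290.

\bibitem{D2}
V.\,S. Drensky, Infinitely based varieties of Lie algebras (Russian),
Serdica 9 (1983), No.~1, 79--82.
English version: On varieties of Lie algebras with infinite basis property, arXiv:2301.12572.

\bibitem{D3}
V. Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{G}
K.\,W. Gruenberg, Two theorems on Engel groups,
Proc. Cambridge Philos. Soc. 49 (1953), 377--380.

\bibitem{VL}
M.\,R. Vaughan-Lee, Varieties of Lie algebras,
Quart. J. Math. Oxford Ser. (2) 21 (1970), 297--308.

\end{thebibliography}

\end{document}
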